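# Brownian motion is least favourable: a transfer principle for dividend, bailout and impulse control of Markov additive processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare the control of a Markov additive process, having finitely many regimes and jumps of both signs, with the control of the Brownian motion that has the same two Lundberg exponents. Every impulse strategy for the Brownian motion can be reproduced in the regime-switching model. After an explicit randomisation of the initial state, the new strategy has the same discounted reserve distribution, up to one fixed shift per regime, and uses no more interventions of any size. No convexity, smoothness or barrier structure is needed, and the condition on the exponents is necessary. We deduce a diffusion approximation of Berry–Esseen order that is uniform over all intervention costs, and a closed-form lower bound for the bailout dividend problem with periodic payments and regime switching. We also find the worst case of the bailout problem when only the variance is known. Regime switching raises it by the sharp factor $2^{1/3}$.

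**Keywords:** regime switching; Lévy processes; dividends and capital injection; impulse control; Lundberg exponents; Skorokhod embedding.

**Mathematics Subject Classification:** 60G51, 93E20, 60J45, 91G05.

## 1. Introduction

In de Finetti's problem with bailouts, shareholders withdraw dividends and must cover every deficit at a cost $\beta>1$ per unit. The form of the optimal strategy is now well understood. Avram et al. [3] proved the optimality of a double barrier for spectrally negative Lévy processes. Mata, Moreno-Franco, Noba and Pérez [14], whose work is our starting point, obtained regime-dependent barriers for spectrally negative Markov additive processes (MAPs) with Poissonian dividend dates. Two-sided jumps are treated in [15, 17], and general modulators by Noba [18].

Much less is known about the values. In [14] they are limits of an iteration. In [18] the barriers are characterised by transforms of hitting times, whose computation for MAPs is left open. Each change in the costs also calls for a new verification argument. For Brownian motion, in contrast, a large family of such problems has been solved explicitly; see e.g. [11, 13, 16].

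This raises the question of what a Brownian solution says about a model with jumps and regimes. The closest answers we know are limit theorems. Bäuerle [4] proved convergence for dividends paid at a bounded rate. Cohen and Young [5] obtained a rate for the Cramér–Lundberg dividend problem stopped at ruin. Abeille et al. [1] obtained rates for classical control of pure-jump processes. These rates rely on the regularity of the limiting value function.

We give an exact answer, which holds for all costs at once. Our results are as follows.

1. Every Brownian impulse strategy can be transferred to every MAP with the same Lundberg exponents (Theorem 3.1). In particular, when the initial reserve may be chosen, Brownian motion is the most expensive Lévy process with given exponents, whatever the running and intervention costs.
2. For Lévy processes there is a reverse transfer, which gives a sharp second-order error bound (Theorem 3.2). For MAPs the diffusion approximation has error $O(n^{-1/2})$, uniformly over all intervention costs (Theorem 3.3).
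3. The value function of [14] has a closed-form lower bound whenever the jumps have exponential moments (Theorem 3.4).
4. Suppose only that the drift is non-negative and the variance rate is at most $\sigma^2$. With discount rate $q$, the solvency requirement costs at most $\sigma\sqrt{(\beta-1)/q}$ for Lévy processes, and at most $2^{1/3}$ times this for MAPs. Both constants are sharp (Theorem 3.5).

The proof of the transfer has two steps. First, we describe strategies by a linear equation for occupation measures, as in the linear programming approach to control [12, 19], and realise its solutions through Rost's embedding theorem [20]. Second, we show that the Brownian exponent divides a weighted sum of the rows of the matrix exponent, and that the quotient is the transform of a probability measure. Convolution with this measure carries solutions for one process to solutions for the other. Dividing out Lundberg roots is a classical device in ruin theory [7, 9]. To our knowledge, its use to transfer controls is new.

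Section 2 fixes the notation and Section 3 states the results. Section 4 treats the equation for occupation measures. Section 5 contains the factorisation and the proofs of Theorems 3.1 and 3.2. Sections 6–8 prove the remaining theorems, with the extremal examples deferred to Appendix A.

## 2. Preliminaries on Markov additive processes

### 2.1. The matrix exponent

Let $H$ be an irreducible Markov chain on a finite set $E$, with generator $(\lambda_{ij})$. In regime $i$ the surplus $X$ evolves as a Lévy process with exponent
$$\psi_i(\theta)=\gamma_i\theta+\frac{\eta_i^2}{2}\theta^2+\int_{\mathbb R}\big(e^{\theta z}-1-\theta z1_{\{|z|<1\}}\big)\Pi_i(dz).$$
At a switch from $i$ to $j$ it makes an independent real jump distributed as $J_{ij}$. The discount rate in regime $i$ is $q_i>0$, and $I(t)=\int_0^tq_{H(s)}ds$. Put
$$F_{ii}(\theta)=\psi_i(\theta)+\lambda_{ii}-q_i,\qquad F_{ij}(\theta)=\lambda_{ij}\mathbb E e^{\theta J_{ij}}\quad(i\ne j).$$
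Then $\mathbb E_{(0,i)}[e^{-I(t)+\theta X(t)};H(t)=j]=(e^{tF(\theta)})_{ij}$; see [2, Chapter XI].

A finite measure $m$ on $\mathbb R\times E$ has components $m_j$. Its transform is the row vector $\hat m(\theta)=(\int e^{\theta y}m_j(dy))_{j\in E}$. The potential kernel
$$\mathcal G(z,\cdot)=\mathbb E_z\int_0^\infty e^{-I(t)}1_{\{(X(t),H(t))\in\cdot\}}dt$$
satisfies
$$\widehat{m\mathcal G}(\theta)=\hat m(\theta)(-F(\theta))^{-1},\qquad\theta\in\mathrm i\mathbb R.\tag{2.1}$$

### 2.2. The associated Brownian motion

For real $\theta$ at which $F(\theta)$ is finite, let $\chi(\theta)$ be its Perron–Frobenius eigenvalue. We call $(\Phi,R)\in(0,\infty)^2$ a *Lundberg pair* if $F$ is finite at $\Phi$ and $-R$, and
$$\chi(\Phi)\le0,\qquad\chi(-R)\le0.$$
The pair is *exact* if both are equalities. Since $\chi(0)<0$, Lundberg pairs exist whenever $F$ is finite near the origin.

Fix a Lundberg pair, and let $u^+$ and $u^-$ be positive left eigenvectors of $F(\Phi)$ and $F(-R)$. Define weights $a_j>0$ and shifts $s_j$ by
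$$a_je^{\Phi s_j}=u_j^+,\qquad a_je^{-Rs_j}=u_j^-.\tag{2.2}$$
Rescaling the two eigenvectors, we arrange that $\sum_ja_j=1$ and $\min_js_j=0$. Put $\bar q=\sum_ja_jq_j$.

The *associated Brownian motion* $Y$ has discount rate $\bar q$, drift $\bar q(1/\Phi-1/R)$ and variance $2\bar q/(\Phi R)$. Its exponent $\psi_Y$ satisfies
$$d(\theta):=\bar q-\psi_Y(\theta)=\frac{\bar q}{\Phi R}(\Phi-\theta)(R+\theta).\tag{2.3}$$
With one regime we have $a=1$, $s=0$ and $\bar q=q$.

## 3. The control problems and the main results

### 3.1. Impulse control with regime switching

Let $(X(0),H(0))$ have law $\nu$. We use the usual augmentation of the filtration generated by $(X,H)$ and by independent uniform variables available at time zero.

A *strategy* consists of stopping times $0\le T_1\le T_2\le\cdots\le\infty$ and real $\mathcal F_{T_n}$-measurable impulses $\xi_n$, with $\mathbb E\sum_ne^{-I(T_n)}<\infty$. The reserve is
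$$U(t)=X(t)+\sum_{n:\,T_n\le t}\xi_n.$$
The *occupation measure* and the *size measure* of the strategy are
$$\rho=\mathbb E\int_0^\infty e^{-I(t)}\delta_{(U(t),H(t))}\,dt,\qquad N=\mathbb E\sum_ne^{-I(T_n)}\delta_{\xi_n}.$$
For Borel functions $h,c:\mathbb R\to[0,\infty]$, the optimal cost is
$$v_X(\nu;h,c)=\inf\Big\{\sum_j\int h\,d\rho_j+\int c\,dN\Big\},$$
the infimum being over all strategies with initial law $\nu$. This covers fixed, proportional and non-convex costs. Infinite values encode constraints on the reserve or on the impulses. The same definitions apply to $Y$.

Our main result is the following.

**Theorem 3.1 (Transfer principle).**

(i) *Let $(\Phi,R)$ be a Lundberg pair. Then*
$$\hat k_j(\theta)=-\frac1{d(\theta)}\sum_ia_ie^{\theta s_i}F_{ij}(\theta),\qquad\theta\in\mathrm i\mathbb R,\tag{3.1}$$
*defines a probability measure $k$ on $\mathbb R\times E$. Take any strategy for $Y$, with initial law $\nu$ and measures $\rho^Y,N^Y$. There is a strategy for $(X,H)$, with initial law $\nu*k=(\nu*k_j)_j$, such that*
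$$\rho_j=a_j\,\rho^Y*\delta_{s_j}\quad(j\in E),\qquad N\le N^Y.\tag{3.2}$$
*Consequently, for all $h$ and $c$,*
$$v_X(\nu*k;h,c)\le v_Y\Big(\nu;\sum_ja_jh(\cdot+s_j),c\Big).$$

(ii) *Conversely, let $Y$ be given by (2.3) for arbitrary $\bar q,\Phi,R>0$. Suppose that (3.2) can be achieved for the uncontrolled process $Y$ started at $0$, with some initial law, weights and shifts. Then $(\Phi,R)$ is a Lundberg pair.*

With one regime the comparison can be reversed with the same measure $k$. We write $v^*=\inf_\nu v(\nu;h,c)$ for the optimal cost when the initial reserve may be chosen.

**Theorem 3.2.** *Let $X$ be a Lévy process with mean $\mu$, variance $\sigma^2$ and Lundberg pair $(\Phi,R)$. Let $S$ have law $k$, and put $h_S(x)=\mathbb Eh(x+S)$.*

(i) *For all $x$, $h$ and $c$,*
$$v_X(\delta_x*k;h,c)\le v_Y(\delta_x;h,c)\le v_X(\delta_x;h_S,c).$$
*In particular, $v_X^*\le v_Y^*$.*

(ii) *If $h$ is finite and $h(x)-\kappa x^2/2$ is concave, then for every $c$,*
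$$0\le v_Y^*-v_X^*\le\frac{\kappa}{2q}\operatorname{Var}S=\frac{\kappa}{2q}\Big(\frac1{\Phi^2}+\frac1{R^2}-\frac{\sigma^2}q-\frac{\mu^2}{q^2}\Big).$$
*The upper bound is attained for $h(x)=\kappa x^2/2$ and $c\equiv\infty$.*

(iii) *If the pair is exact, then $S$ lies in the smallest closed interval containing $0$ and the support of the Lévy measure.*

Thus, for an exact pair and jumps bounded by $\Delta$, the error in (ii) has a known sign and is at most $\kappa\Delta^2/(2q)$.

We next give a two-sided estimate for several regimes. Suppose that $F$ is finite near the origin, and that $X$ has stationary drift zero and asymptotic variance $\sigma^2>0$. Fix $\mu\in\mathbb R$ and a constant discount rate $q$. Let $v_n(x,i)$ be the optimal cost for the MAP
$$X_n(t)=x+\mu t+n^{-1/2}(X(nt)-X(0)),\qquad H_n(t)=H(nt),\qquad H(0)=i.$$
Let $v_\infty(x)$ be the optimal cost for Brownian motion with drift $\mu$ and variance $\sigma^2$, started at $x$.

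**Theorem 3.3 (Uniform diffusion approximation).** *There are constants $C$ and $n_0$, depending only on the MAP, $\mu$ and $q$, such that*
$$|v_n(x,i)-v_\infty(x)|\le\frac{C(1+h(x))}{\sqrt n}$$
*for all $n\ge n_0$, all $(x,i)$, all $1$-Lipschitz $h\ge0$ and all Borel $c:\mathbb R\to[0,\infty]$.*

### 3.2. The bailout dividend problem with periodic payments

Here a policy is a pair $(L,K)$ of non-decreasing, right-continuous, adapted processes, the cumulative dividends and injections. We require $U=X-L+K\ge0$ and finite expected discounted injections. For $r<\infty$, dividends may be paid only at the epochs of an independent Poisson process of rate $r$, which is added to the filtration. For $r=\infty$ they are unrestricted. The value function is
$$V_r(x,i)=\sup_{(L,K)}\mathbb E_{(x,i)}\int_{[0,\infty)}e^{-I(t)}\big(dL(t)-\beta\,dK(t)\big),\qquad x\in\mathbb R.$$
It is concave in $x$, since the constraints and the objective are linear. For spectrally negative MAPs and $r<\infty$, this is the problem of [14].

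Let $b=b(\beta)>0$ be the unique solution of $Re^{-\Phi b}+\Phi e^{Rb}=\beta(\Phi+R)$. Put
$$V_Y(x;\beta)=\frac1{\Phi+R}\Big(\frac R\Phi e^{\Phi(x-b)}-\frac\Phi Re^{R(b-x)}\Big),\qquad0\le x\le b,$$
and extend this function continuously with slope $\beta$ below $0$ and slope $1$ above $b$. This is the classical value of the Brownian double barrier policy [3, 13].

**Theorem 3.4 (A Lundberg inequality for dividends).** *Let $(\Phi,R)$ be a Lundberg pair. Put $\vartheta=r/(r+\max_iq_i)$, with $\vartheta=1$ for $r=\infty$. Then*
$$\sum_j\int V_r(x+y,j)\,k_j(dy)\ge\vartheta\,V_Y(x;\beta/\vartheta),\qquad x\in\mathbb R.$$
*With one regime and $\mu=\mathbb E_0X(1)$,*
$$V_r(x)\ge\vartheta\,V_Y\Big(x+\frac\mu q-\frac1\Phi+\frac1R;\frac\beta\vartheta\Big).$$

Our last result needs no exponential moments. Let $r=\infty$ and $q_i\equiv q$. The *loss* caused by the solvency requirement is
$$\Lambda(x,i)=x+\mathbb E_{(x,i)}\int_{(0,\infty)}e^{-qt}dX(t)-V_\infty(x,i).$$

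**Assumption 3.1.** In every regime $i$ the local drift is non-negative and the local variance is at most $\sigma^2$, that is,
$$\psi_i'(0)+\sum_{j\ne i}\lambda_{ij}\mathbb EJ_{ij}\ge0,\qquad\eta_i^2+\int z^2\Pi_i(dz)+\sum_{j\ne i}\lambda_{ij}\mathbb EJ_{ij}^2\le\sigma^2.$$

**Theorem 3.5 (Square-root law).** *Let Assumption 3.1 hold with $\sigma>0$. Put $D=\sigma\sqrt{(\beta-1)/q}$ and let $x\ge D$.*

(i) *For a Lévy process, $\Lambda(x)\le D$. For every mean $\mu\ge0$, equality holds in the Cramér–Lundberg model whose claims have size $D$ and rate $\sigma^2/D^2$.*

(ii) *For a MAP, $\Lambda(x,i)\le2^{1/3}D$. The policy that reflects at $0$ and at $(2^{1/3}-\frac12)D$ meets this bound in every such model. No constant smaller than $2^{1/3}$ is valid for all MAPs, $q$ and $\beta$.*

The constant in (i) has the form of Scarf's bound for the one-period newsvendor problem [21].

**Remark 3.1.** Intervention costs must depend on the size of the impulse only, so absorption at ruin is not covered. With several regimes, Theorems 3.1 and 3.4 average over the initial regime. Theorem 3.4 is an equality for Brownian motion with its exact pair and $r=\infty$. We do not claim that it is sharp for finite $r$.

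## 4. Strategies and the balance equation

No moment assumption is used in this section.

Let $M$ be a finite measure on $(\mathbb R\times E)\times\mathbb R$. Write $M^-$ and $M^+$ for its images under $(y,j,\xi)\mapsto(y,j)$ and $(y,j,\xi)\mapsto(y+\xi,j)$. A triple $(\nu,\rho,M)$ of finite positive measures, with $\nu$ a probability, is *balanced* if
$$\rho+M^-\mathcal G=(\nu+M^+)\mathcal G.\tag{4.1}$$
By (2.1), this is equivalent to
$$-\hat\rho(\theta)F(\theta)=\hat\nu(\theta)+\hat M^+(\theta)-\hat M^-(\theta),\qquad\theta\in\mathrm i\mathbb R.\tag{4.2}$$
For $Y$, the matrix $-F$ is replaced by $d$.

Given a strategy, put $\Xi_n=\xi_1+\dots+\xi_n$ and $\Xi_0=0$. Its *intervention measure* is
$$M=\mathbb E\sum_ne^{-I(T_n)}\delta_{(X(T_n)+\Xi_{n-1},\,H(T_n),\,\xi_n)}.$$
The last marginal of $M$ is $N$.

**Lemma 4.1.** *The triple $(\nu,\rho,M)$ of every strategy is balanced.*

*Proof.* Only finitely many $T_n$ lie in a bounded interval. So, for bounded Borel $\varphi$,
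$$\varphi(U(t),H(t))=\varphi(X(t),H(t))+\sum_n1_{\{T_n\le t\}}\big[\varphi(X(t)+\Xi_n,H(t))-\varphi(X(t)+\Xi_{n-1},H(t))\big].$$
Multiply by $e^{-I(t)}$, integrate in $t$ and take expectations. Fubini's theorem applies because $M$ is finite. The strong Markov property at each $T_n$ then gives
$$\int\varphi\,d\rho=\int\mathcal G\varphi\,d(\nu+M^+-M^-).\qquad\square$$

For the converse we use the following result.

**Rost's theorem** ([20]; see also [8]). *Let $Z$ be a Hunt process with lifetime $\zeta$ and bounded potential kernel $\mathcal G$. Let $\alpha$ and $\gamma$ be finite measures with $\gamma\mathcal G\le\alpha\mathcal G$. Then there is a stopping time $T$, randomised by an independent uniform variable, such that $\mathbb P_\alpha(Z(T)\in\cdot\,,T<\zeta)=\gamma$.*

We apply it to $(X,H)$ killed at rate $q_H$, which is a Feller process with potential kernel $\mathcal G$. Before the lifetime, a stopping time of the killed process agrees with a stopping time of the unkilled one. The conclusion therefore reads
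$$\mathbb E_\alpha\big[e^{-I(T)};(X(T),H(T))\in\cdot\,\big]=\gamma.$$

**Lemma 4.2.** *If $(\nu,\rho,M)$ is balanced, there is a strategy with initial law $\nu$, occupation measure $\rho$ and intervention measure at most $M$.*

*Proof.* Put $\alpha=\nu+M^+$. By (4.1), $M^-\mathcal G\le\alpha\mathcal G$. Let $T$ be the stopping time given by Rost's theorem for $\gamma=M^-$, and define the kernels
$$Q(z,\cdot)=\mathbb E_z\big[e^{-I(T)};(X(T),H(T))\in\cdot\,\big],\qquad O(z,\cdot)=\mathbb E_z\int_0^Te^{-I(t)}1_{\{(X(t),H(t))\in\cdot\}}dt.$$
Then $\alpha Q=M^-$ and $\alpha O=\alpha\mathcal G-M^-\mathcal G=\rho$.

Disintegrate $M(dz,d\xi)=M^-(dz)\pi(z,d\xi)$. The strategy runs in cycles. In each cycle we apply the rule $T$, with fresh randomisation, to the process restarted from the current controlled state. When it stops at a state $z$, we draw an impulse from $\pi(z,\cdot)$.

Let $A$ be the discounted transition kernel from the start of one cycle to the start of the next. Then $\alpha A=M^+$, so $\alpha=\nu+\alpha A$. Iteration gives
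$$\alpha':=\sum_{n\ge0}\nu A^n\le\alpha.$$
In particular, every cycle starts from a law that is absolutely continuous with respect to $\alpha$, so the construction is well defined. Its intervention measure is $(\alpha'Q)(dz)\pi(z,d\xi)\le M$. This is finite, so we have a strategy. Its occupation measure is $\alpha'O$.

It remains to show that $\alpha'O=\rho$. The finite positive measure $\omega=\alpha-\alpha'$ satisfies $\omega A=\omega$. Since $A1(z)=\mathbb E_ze^{-I(T)}\le1$, comparison of total masses shows that $\mathbb P_z(T=0)=1$ for $\omega$-almost every $z$. Hence $\omega O=0$ and $\alpha'O=\alpha O=\rho$. $\square$

## 5. Factorisation of the matrix exponent

We begin with a scalar identity. Let $\Sigma=\{t\in[0,1]^3:t_0+t_1+t_2=1\}$, with the measure $dt=dt_1dt_2$.

**Lemma 5.1.** *Let $\Psi$ be a Lévy exponent with Gaussian coefficient $\eta^2$ and Lévy measure $\Pi$. Suppose that $\Psi(\Phi)\le C$ and $\Psi(-R)\le C$ for some real $C$. Then there is a finite positive measure $m$ such that*
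$$C-\Psi(\theta)=(\Phi-\theta)(R+\theta)\hat m(\theta),\qquad\theta\in\mathrm i\mathbb R.$$
*If $\Psi(\Phi)=\Psi(-R)=C$, then $m$ equals*
$$m^\circ=\frac{\eta^2}2\delta_0+\int\Pi(dz)\,z^2\int_\Sigma e^{(t_1\Phi-t_2R)z}\,\delta_{t_0z}\,dt.\tag{5.1}$$

*Proof.* By the Hermite–Genocchi formula [6], the second divided difference of an entire function $\varphi$ at $\theta,\Phi,-R$ is
$$\int_\Sigma\varphi''(t_0\theta+t_1\Phi-t_2R)\,dt.$$
Apply this to the polynomial part of $\Psi$ and, for each $z$, to the Lévy–Khintchine integrand. Then integrate against $\Pi$. At $\theta=0$, Tonelli's theorem shows that $m^\circ$ is finite. For $\theta\in\mathrm i\mathbb R$, Fubini's theorem shows that the divided difference of $\Psi-C$ is $\hat m^\circ(\theta)$. Written out, this says
$$\frac{C-\Psi(\theta)}{(\Phi-\theta)(R+\theta)}=\hat m^\circ(\theta)+\frac{C-\Psi(\Phi)}{(\Phi+R)(\Phi-\theta)}+\frac{C-\Psi(-R)}{(\Phi+R)(R+\theta)}.$$
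The last two terms are non-negative multiples of the transforms of $e^{-\Phi y}1_{\{y>0\}}dy$ and $e^{Ry}1_{\{y<0\}}dy$. $\square$

We shall also need right eigenvectors. Let $w^+$ and $w^-$ be positive right eigenvectors of $F(\Phi)$ and $F(-R)$. Define $p_j>0$ and $\tau_j$ by
$$p_je^{\Phi\tau_j}=w_j^+,\qquad p_je^{-R\tau_j}=w_j^-.$$
Let $\mathbf a(\theta)$ be the row vector $(a_je^{\theta s_j})_j$ and $\mathbf p(\theta)$ the column vector $(p_je^{\theta\tau_j})_j$.

**Proposition 5.1.** *There are finite positive measures $k_j$ and $l_j$, $j\in E$, such that on $\mathrm i\mathbb R$*
$$-\mathbf a(\theta)F(\theta)=d(\theta)\hat k(\theta),\qquad-F(\theta)\mathbf p(\theta)=d(\theta)\hat l(\theta),\tag{5.2}$$
*where $\hat l$ is a column vector. Moreover, $k$ is a probability measure.*

*Proof.* Fix $j$. We have $e^{-\theta s_j}(\mathbf aF)_j(\theta)=\Psi_j(\theta)-C_j$, where $C_j$ is a real constant and
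$$\Psi_j(\theta)=a_j\psi_j(\theta)+\sum_{i\ne j}a_i\lambda_{ij}\big(\mathbb Ee^{\theta(J_{ij}+s_i-s_j)}-1\big)\tag{5.3}$$
is a Lévy exponent. By (2.2),
$$(\mathbf aF)_j(\Phi)=\chi(\Phi)u_j^+\le0,\qquad(\mathbf aF)_j(-R)=\chi(-R)u_j^-\le0.$$
So Lemma 5.1 applies to $(\Psi_j,C_j)$ and gives a measure $m_j$. The first identity holds with $k_j=(\Phi R/\bar q)\,m_j*\delta_{s_j}$.

The second identity is proved in the same way, row by row, with the exponents
$$p_i\psi_i(\theta)+\sum_{j\ne i}\lambda_{ij}p_j\big(\mathbb Ee^{\theta(J_{ij}+\tau_j-\tau_i)}-1\big).\tag{5.4}$$
Finally, $-F(0)\mathbf 1=(q_i)_i$. Hence $k$ has total mass $\sum_ia_iq_i/\bar q=1$. $\square$

### 5.1. Proof of Theorem 3.1

(i) Let $(\nu,\rho^Y,M_Y)$ be the triple of the Brownian strategy. By Lemma 4.1,
$$\hat\rho^Yd=\hat\nu+\hat M_Y^+-\hat M_Y^-.$$
Define $\rho$ by (3.2), so that $\hat\rho=\hat\rho^Y\mathbf a$. Let $M$ be the image of $M_Y\otimes k$ under $((y,\xi),(z,j))\mapsto(y+z,j,\xi)$. Its last marginal is $N^Y$, and $\hat M^\pm=\hat M_Y^\pm\hat k$. By (5.2),
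$$-\hat\rho F=\hat\rho^Yd\,\hat k=\hat\nu\hat k+\hat M^+-\hat M^-.$$
Thus $(\nu*k,\rho,M)$ is balanced for $(X,H)$, and Lemma 4.2 gives the strategy. The inequality between optimal costs follows because $c\ge0$.

(ii) Here $N=0$, so $\rho$ is the potential of the initial law. The measure $\rho^Y$, and hence $\rho$, integrates $e^{\theta y}$ for $-R<\theta<\Phi$. For such $\theta$ and some $i$, therefore,
$$\int_0^\infty\mathbb E_{(0,i)}e^{-I(t)+\theta X(t)}dt<\infty.$$
By irreducibility, $F(\theta)$ is finite and $\chi(\theta)<0$. It follows that, for all $i$ and $t$,
$$\mathbb E_{(0,i)}\big[e^{-I(t)+\theta X(t)};H(t)=i\big]\le e^{t\chi(\theta)}\le1.$$
By Fatou's lemma, the left side is also at most $1$ for $\theta=\Phi$ and $\theta=-R$. By irreducibility again, $F$ is finite and $\chi\le0$ at both points. $\square$

### 5.2. Proof of Theorem 3.2

With one regime, (5.2) reads $q-\psi=d\,\hat k$.

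The first inequality in (i) is Theorem 3.1. If $(\delta_x,\rho,M)$ is balanced for $X$, then (4.2) shows that $(\delta_x,\rho*k,M)$ is balanced for $Y$. Since $\int h\,d(\rho*k)=\int h_S\,d\rho$, Lemmas 4.1 and 4.2 give the second inequality.

For (ii), Jensen's inequality gives
$$h_S(x)\le h(x+\mathbb ES)+\frac\kappa2\operatorname{Var}S.$$
Translating $h$ does not change $v_X^*$, and every occupation measure has mass $1/q$. The bound now follows from (i).

Let $e_q$ be an independent exponential time of rate $q$, and start both processes at $0$. The factorisation says that $X(e_q)+S$, with $S$ independent, has the law of $Y(e_q)$. By (2.3), this is the difference of independent exponential variables with rates $\Phi$ and $R$. Comparing variances gives the formula for $\operatorname{Var}S$. For $h(x)=\kappa x^2/2$ and $c\equiv\infty$, we have $v_X^*=\kappa\operatorname{Var}X(e_q)/(2q)$, and likewise for $Y$. So the bound is attained.

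Part (iii) follows from (5.1). $\square$

## 6. Proof of the uniform diffusion approximation

Put $\varepsilon=n^{-1/2}$. All constants in this section are independent of $n,h,c$ and $x$, and $n$ is large.

Applying the same impulses from two starting points shows that each optimal cost is $(1/q)$-Lipschitz in $x$. Conditioning on the initial state shows that a strategy with initial law $\nu$ costs at least the $\nu$-average of the optimal costs.

**Step 1: sizes of the factors.** Let $F^0$ be the matrix exponent of $(X,H)$ without discounting. Near $0$, its Perron–Frobenius eigenvalue is analytic and equals $\sigma^2\theta^2/2+O(\theta^3)$. It has analytic positive left and right eigenvectors $u(\theta)$ and $w(\theta)$, with $w(0)=\mathbf 1$. The exponent of $X_n$ is
$$F_n(\theta)=\varepsilon^{-2}F^0(\varepsilon\theta)+(\mu\theta-q)\,\mathrm{Id}.$$
Its eigenvalue is $\sigma^2\theta^2/2+\mu\theta-q+O(\varepsilon)$, locally uniformly in $\theta$. So $X_n$ has an exact pair $(\Phi_n,R_n)$ within $O(\varepsilon)$ of the exact pair $(\Phi_\infty,R_\infty)$ of the limit. Let $Y_n$ be the associated Brownian motion.

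We use the eigenvectors $u$ and $w$ at $\varepsilon\Phi_n$ and $-\varepsilon R_n$. Then $s_j=O(\varepsilon)$ and $\tau_j=O(\varepsilon)$. Moreover,
$$\log p_j=\frac{R_n\log w_j(\varepsilon\Phi_n)+\Phi_n\log w_j(-\varepsilon R_n)}{\Phi_n+R_n}=O(\varepsilon^2),\tag{6.1}$$
because the first-order terms cancel.

Call a signed measure $m$, depending on $n$, *local* if $\sup_n\int e^{\delta|y|/\varepsilon}|m|(dy)<\infty$ for some $\delta>0$. For $X_n$, the jumps in (5.3) and (5.4) are the original jumps multiplied by $\varepsilon$, those at switches being also shifted by $O(\varepsilon)$. Their rates are multiplied by $O(\varepsilon^{-2})$, which is offset by the factor $z^2$ in (5.1). The Gaussian coefficients stay bounded. Since the original jumps have exponential moments, $k_j$ and $l_j$ are local.

**Step 2: the upper bound.** Theorem 3.1, the Lipschitz bounds and Step 1 give
$$\min_jv_n(x,j)\le v_{Y_n}(x)+C\varepsilon.$$
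Let $j$ attain the minimum. From $(x,i)$, wait until the first time $T$ at which $H_n=j$, and then apply a nearly optimal strategy for $(x,j)$ to the subsequent increments. We have $\mathbb ET^2=O(\varepsilon^4)$ and $\mathbb E\sup_{t\le T}|X_n(t)-x|^2=O(\varepsilon^2)$. Hence
$$v_n(x,i)\le\mathbb E\int_0^Th(X_n(t))dt+v_n(x,j)+\frac{\mathbb E|X_n(T)-x|}q\le v_{Y_n}(x)+C(1+h(x))\varepsilon.$$

**Step 3: a factorisation by probability measures.** The second identity in (5.2) would weight the interventions in regime $j$ by $p_j$. We remove these weights by a correction followed by smoothing.

Let $g=((1-p_j)/q)_j$, which is $O(\varepsilon^2)$ by (6.1). For a constant $B\ge1$, let $\varphi$ be the probability density proportional to $\exp\big(-\sqrt{1+y^2/(B\varepsilon)^2}\big)$. On $\mathrm i\mathbb R$, define the column vectors
$$\hat\alpha=\hat\varphi\,(\mathbf p+d\,g),\qquad\hat\ell=\hat\varphi\,(\hat l-F_ng).$$
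By (5.2),
$$-F_n\hat\alpha=d\,\hat\ell.\tag{6.2}$$
Also $\hat\alpha(0)=\mathbf 1$, and then (6.2) gives $\hat\ell(0)=\mathbf 1$.

We claim that every entry of $\mathbf p+d\,g$ and of $\hat l-F_ng$ has the form
$$\hat m_0(\theta)+\varepsilon\theta\,\hat m_1(\theta)+\varepsilon^2\theta^2\hat m_2(\theta),$$
with $m_0,m_1,m_2$ local and $m_0(\mathbb R)=1$. Indeed, this follows from Step 1, the boundedness of $\varepsilon^{-2}g$, and Taylor's formula
$$\psi_i(\varepsilon\theta)=\psi_i'(0)\varepsilon\theta+\varepsilon^2\theta^2\int_0^1(1-t)\psi_i''(t\varepsilon\theta)\,dt.$$
The corresponding entry of $\hat\alpha$ or $\hat\ell$ is therefore the transform of the function
$$\varphi*m_0-\varepsilon\varphi'*m_1+\varepsilon^2\varphi''*m_2.\tag{6.3}$$
The density $\varphi$ satisfies
$$\varepsilon|\varphi'|\le\frac\varphi B,\qquad\varepsilon^2|\varphi''|\le\frac{2\varphi}{B^2},\qquad|\varphi(y-z)-\varphi(y)|\le\big(e^{|z|/(B\varepsilon)}-1\big)\varphi(y).$$
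So, for large $B$, the function (6.3) differs from $\varphi$ by at most $C\varphi/B$, with $C$ independent of $B$. Fix $B$ so that it lies between $\varphi/2$ and $2\varphi$. Then $\alpha_j$ and $\ell_j$ are probability measures with first absolute moments $O(\varepsilon)$.

**Step 4: the lower bound.** Let $(\delta_{(x,i)},\rho,M)$ be the triple of a strategy for $X_n$. Let $M'$ be the image of $M(dy,j,d\xi)\alpha_j(dz)$ under $(y,j,\xi,z)\mapsto(y+z,\xi)$. It has the same last marginal as $M$.

Multiply (4.2) on the right by $\hat\alpha$ and use (6.2). This shows that
$$\Big(\delta_x*\alpha_i,\ \sum_j\rho_j*\ell_j,\ M'\Big)$$
is balanced for $Y_n$. Lemma 4.2 and the Lipschitz bounds give $v_{Y_n}(x)\le v_n(x,i)+C\varepsilon$.

**Step 5: replacing $Y_n$ by the limit.** Put $\Phi'=\Phi_n\wedge\Phi_\infty$ and $R'=R_n\wedge R_\infty$. This is a Lundberg pair both for $Y_n$ and for the limit. Let $Y'$ be its associated Brownian motion.

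For $\Phi\ge\Phi'$, the ratio $(1-\theta/\Phi)/(1-\theta/\Phi')$ is the transform of a non-negative variable with mean $1/\Phi'-1/\Phi$. The analogous statement holds for $R$. In both comparisons, therefore, the variable $S$ of Theorem 3.2 satisfies $\mathbb E|S|=O(\varepsilon)$. By part (i) of that theorem, both $v_{Y_n}(x)$ and $v_\infty(x)$ are within $C\varepsilon$ of $v_{Y'}(x)$. This proves Theorem 3.3. $\square$

**Remark 6.1.** The rate is optimal. Take one regime, $\mu=0$, $c\equiv\infty$ and $h(x)=1+\sin x$. Then $v_n(0)-v_\infty(0)=\operatorname{Im}\,(q-n\psi(\mathrm i\varepsilon))^{-1}$, which has exact order $\varepsilon$ when $\psi'''(0)\ne0$.

## 7. Proof of the Lundberg inequality for dividends

Integration by parts gives
$$\mathbb E\int_{[0,\infty)}e^{-I(t)}(dL-dK)(t)=\mathbb E\int_0^\infty e^{-I(t)}q_{H(t)}\big(X(t)-U(t)\big)dt\tag{7.1}$$
for every policy with bounded reserve. We regard negative impulses as dividends and positive impulses as injections. The value of an impulse strategy is then
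$$-\int\xi\,N(d\xi)-(\beta-1)\int\xi^+N(d\xi).\tag{7.2}$$

**(i) A Brownian strategy.** Let $0<\delta<b/2$. At time zero, move $Y$ from $x$ to the nearest point of $[\delta,b-\delta]$. Afterwards, move it from $0$ to $\delta$ and from $b$ to $b-\delta$.

Each later impulse lowers $(y-b/2)^2$ by $\delta(b-\delta)$. So Itô's formula shows that their expected discounted number is $O(1/\delta)$. On $[0,b]$ the function $V_Y$ is smooth and $\bar q$-harmonic, with $V_Y'(0)=\beta$ and $V_Y'(b)=1$. In Itô's formula for $V_Y$, each later impulse thus contributes an error $O(\delta^2)$. Hence the strategy has value $V_Y(x;\beta)+O(\delta)$.

**(ii) Its transfer.** Apply Theorem 3.1 to this strategy. The new occupation measure is carried by $[0,b+\max_js_j]\times E$. By right-continuity, $U(t)\in[0,b+\max_js_j]$ for all $t$ almost surely, so the new strategy is an admissible policy.

Let $\rho^0$ be the occupation measure of the uncontrolled process $Y$ started at $x$. By (2.1) and (5.2), the uncontrolled MAP with initial law $\delta_x*k$ has occupation measure $(a_j\rho^0*\delta_{s_j})_j$. Both $\rho^0$ and $\rho^Y$ have mass $1/\bar q$. Thus (7.1) gives
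$$-\int\xi\,N(d\xi)=\sum_ja_jq_j\int(y+s_j)(\rho^0-\rho^Y)(dy)=\bar q\int y\,(\rho^0-\rho^Y)(dy)=-\int\xi\,N^Y(d\xi).$$
Since $N\le N^Y$, formula (7.2) shows that the transfer does not lower the value. Conditioning on the initial state and the randomisation, and letting $\delta\downarrow0$, proves the first claim for $r=\infty$.

**(iii) Periodic payments.** Carry out (i) and (ii) with $\beta/\vartheta$ in place of $\beta$. Then postpone each dividend to the next Poisson epoch, leaving the injections unchanged. This can only raise the reserve. In expectation, each dividend retains at least the fraction $\vartheta$ of its discounted value. With injection cost $\beta$, the new policy is therefore worth at least $\vartheta$ times the value of the old policy with cost $\beta/\vartheta$. This proves the first claim for finite $r$.

With one regime, $\mathbb ES=1/\Phi-1/R-\mu/q$ by Section 5.2. Concavity gives $V_r(x+\mathbb ES)\ge\mathbb EV_r(x+S)$, and the second claim of Theorem 3.4 follows. $\square$

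## 8. Proof of the square-root law

We prove here the two upper bounds in Theorem 3.5. Their sharpness is shown in Appendix A. By (7.1), every policy with bounded reserve satisfies
$$\Lambda(x,i)\le q\,\mathbb E\int_0^\infty e^{-qt}U(t)dt+(\beta-1)\mathbb E\int_{[0,\infty)}e^{-qt}dK(t),\tag{8.1}$$
with equality if the policy is optimal.

### 8.1. One regime

Taylor's formula gives $\psi(\theta)=\mu\theta+\theta^2\hat m(\theta)$ on $\mathrm i\mathbb R$, for a positive measure $m$ of mass at most $\sigma^2/2$. This representation is closely related to the zero-bias transformation [10].

Let $\varphi$ be a smooth unimodal probability density supported in $[0,D]$, and put $\rho(dy)=\varphi(y)dy/q$. Then $\hat\rho(\theta)(q-\psi(\theta))-e^{\theta x}$ is the transform of the finite signed measure
$$\omega=\Big(\varphi+\frac{\mu\varphi'-m*\varphi''}q\Big)dy-\delta_x,$$
which has total mass zero. Since $x\ge D$ and $\mu\ge0$,
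$$\omega((y,\infty))=\int_y^\infty\varphi(z)dz-1_{\{y<x\}}-\frac\mu q\varphi(y)+\frac{(m*\varphi')(y)}q\le\frac{(m*(\varphi')^+)(y)}q.$$

Let $M$ be the increasing (quantile) coupling that moves the negative part of $\omega$ to its positive part. Then $(\delta_x,\rho,M)$ is balanced. The mass that $M$ moves upwards across the level $y$ is $\omega((y,\infty))^+$. Hence
$$\int\xi^+dM=\int\omega((y,\infty))^+dy\le\frac{\sigma^2}{2q}\max\varphi.$$
Lemma 4.2 yields a policy with reserve in $[0,D]$, and (8.1) gives
$$\Lambda(x)\le\int y\varphi(y)dy+\frac{D^2}2\max\varphi.$$
Let $\varphi$ tend to the uniform density on $[0,D]$, with $\max\varphi\to1/D$. We obtain $\Lambda(x)\le D$.

### 8.2. Several regimes

Put $\Gamma=2^{1/3}$, $b_0=\Gamma-\frac12$ and
$$f(y)=\int_0^y\sqrt{\Gamma-z}\,dz,\qquad0\le y\le\Gamma.$$
Then $f(b_0)=f'(b_0)=2^{-1/2}$. Define $g=0$ on $(-\infty,0]$, $g=f^2$ on $[0,b_0]$, and $g(y)=\frac12+y-b_0$ for $y\ge b_0$.

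On $[0,b_0]$ we have $g'(y)=\frac43\big(\sqrt2-(\Gamma-y)^{3/2}\big)\sqrt{\Gamma-y}$, which increases from $0$ to $1$. So $g$ is convex and $C^1$. Also, $\sqrt g$ is concave on $[0,\infty)$. For $y\in[0,b_0]$ and all real $z$, it follows that $g(y+z)\le(f(y)+zf'(y))^2$, that is,
$$g(y+z)-g(y)-zg'(y)\le z^2(\Gamma-y).\tag{8.2}$$

Let
$$w(x)=(\beta-1)D\Big[g(x/D)-x/D+b_0-\tfrac12\Big].$$
This function is non-negative and non-increasing. It has slope $1-\beta$ below $0$ and vanishes above $b_0D$. Let $\mathcal L$ be the generator of $(X,H)$. Inequality (8.2), its limit $g''(y)/2\le\Gamma-y$ and Assumption 3.1 give
$$\mathcal Lw(x,i)\le q(\Gamma D-x),\qquad0\le x\le b_0D,\quad i\in E.$$

Now pay out $x-b_0D$ at time zero and then reflect at $0$ and $b_0D$. Injections lower $w(U)$ by $\beta-1$ per unit, and dividends leave it unchanged. Itô's formula and $w(b_0D)=0$ give
$$(\beta-1)\mathbb E\int e^{-qt}dK(t)=\mathbb E\int_0^\infty e^{-qt}(\mathcal L-q)w(U(t),H(t))\,dt\le\Gamma D-q\,\mathbb E\int_0^\infty e^{-qt}U(t)dt.$$
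So the right side of (8.1) is at most $\Gamma D$, as claimed. $\square$

## Appendix A. Sharpness in Theorem 3.5

Both examples have bounded jumps, finitely many in finite time, and no Gaussian part. We use the usual verification argument. Let $W(\cdot,i)$ be continuous, with slope $\beta$ on $(-\infty,0]$ and a constant slope in $[1,\beta]$ on $[0,\infty)$. Suppose that $(\mathcal L-q)W\le0$ on $[0,\infty)\times E$. For every policy, the change of variables formula shows that
$$e^{-qt}W(U(t),H(t))+\int_{[0,t]}e^{-qs}(dL-\beta\,dK)(s)$$
has expectation at most $W(x,i)$. Since $W$ is bounded below on $[0,\infty)\times E$, letting $t\to\infty$ gives $V_\infty\le W$.

### A.1. One regime

Take claims of size $D$ and rate $\sigma^2/D^2=q/(\beta-1)$, with premium rate $\mu+\sigma^2/D$. Let $W(x)=x+\mu/q-D$ for $x\ge0$. Then
$$(\mathcal L-q)W(x)=q(D-x)-q(D-x)^+\le0.$$
Hence $V_\infty\le W$, that is, $\Lambda(x)\ge D$.

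### A.2. Several regimes

**The model.** Keep $f$, $\Gamma$ and $b_0$ from Section 8.2. For large $n$, let $E=\{0,\dots,n\}$, $\delta=b_0/n$ and $f_i=f((i+1)\delta)$. Put
$$z_i=\frac{\delta f_i}{f_{i+1}-f_i},\qquad r_i=\frac1{z_i(z_i+\delta)},\qquad u_i=\frac{r_iz_i}\delta.$$
By concavity of $f$, the sequence $z_i$ increases and $z_i\ge(i+1)\delta$.

In regime $i$, two kinds of event occur:

- at rate $u_i$, the surplus jumps by $\delta$ and the regime becomes $i^+=(i+1)\wedge n$;
- at rate $r_i$, the surplus jumps by $-z_i$ and the regime becomes $0$.

Events that leave the regime unchanged are Lévy jumps. Every regime has local drift $0$ and local variance $1$. We take $\sigma=1$ and $\beta=1+q/r_n$, so that $D=r_n^{-1/2}\ge n\delta$.

**The optimal policy.** Consider the policy that keeps $U=\delta H$. It pays $\delta$ at each upward jump in regime $n$, and injects $z_i-i\delta$ at each downward jump from regime $i$. Let $\bar V_i$ be its value from $(i\delta,i)$.

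Let $T$ be the time of the first downward jump, and put $m_i=\beta\,\mathbb E_ie^{-qT}$. Then $m_n=1$, and $1\le m_i\le\beta$ because $r_i\ge r_n$. Define
$$W(x,i)=\bar V_i+m_i(x-i\delta),\qquad x\ge0.$$
Since $W(y,0)\le\bar V_0+\beta y$ for all real $y$,
$$(\mathcal L-q)W(x,i)\le u_iW(x+\delta,i^+)+r_i\big(\bar V_0+\beta(x-z_i)\big)-(u_i+r_i+q)W(x,i).$$
The right side is affine in $x\ge0$. Its slope vanishes by the first-jump equation for $m_i$. Its value at $x=i\delta$ vanishes by the first-jump equation for $\bar V_i$. So $V_\infty\le W$. From $(x,n)$ with $x\ge D$, it is therefore optimal to pay $x-n\delta$ and then follow the policy.

**The loss.** Let $\pi$ be the stationary law of $H$. Since $X$ is a martingale and $U$ is bounded, the long-run injection rate equals the long-run dividend rate $\pi_nu_n\delta=\pi_nr_nz_n$. Equality in (8.1) gives
$$\lim_{q\downarrow0}\Lambda(x,n)=\sum_i\pi_i\,i\delta+\pi_nz_n.\tag{A.1}$$

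We have $u_i+r_i=1/(\delta z_i)$ and $u_i/(u_i+r_i)=f_i/f_{i+1}$. Between two downward jumps, the expected time spent in regime $i$ is therefore
$$\frac{f_0\,\delta^2}{f_{i+1}-f_i}\quad(i<n),\qquad\frac{f_0}{f_nr_n}\quad(i=n).$$
The law $\pi$ is proportional to these numbers. As $n\to\infty$, each of $z_n$, $r_n$ and $D$ tends to $1$. The stationary law of $\delta H$ tends to
$$\pi_\infty(dy)=\frac1Z\Big(1_{[0,b_0]}(y)\frac{dy}{f'(y)}+\sqrt2\,\delta_{b_0}(dy)\Big),$$
where $Z$ is the normalising constant, and $\pi_n\to\sqrt2/Z$. Since $\Gamma-y=f'(y)^2$,
$$\int(\Gamma-y)\,\pi_\infty(dy)=\frac{f(b_0)+\sqrt2/2}Z=\frac{\sqrt2}Z.$$
The right side of (A.1) thus tends to $\Gamma$. Hence $\Lambda/D$ comes arbitrarily close to $2^{1/3}$, which completes the proof of Theorem 3.5. $\square$
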